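# A short proof that very general Brauer–Severi bundles over rational surfaces are not stably rational

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kresch and Tschinkel proved that very general Brauer–Severi surface bundles attached to sufficiently ample linear systems on rational surfaces are not stably rational. We give a short proof that degenerates only the Brauer class. It uses no stacks, no deformation theory and no proper model of the bundle. It also removes two hypotheses from their theorem, and applies to every odd prime in place of 3.

## 1. Introduction

Throughout, $k$ is an algebraically closed field, $\ell$ is an odd prime invertible in $k$, and $S$ is a smooth projective rational surface over $k$. Cohomology is étale. We write $H^1(Z)=H^1(Z,\mathbb Z/\ell)$ and $\operatorname{Br}(Z)=H^2(Z,\mathbb G_m)$.

A *Brauer–Severi bundle of class* $\alpha\in\operatorname{Br}k(S)$ is a variety with a morphism to $S$ whose generic fibre is a Brauer–Severi variety of class $\alpha$. For a smooth curve $C\subset S$, the residue map is an isomorphism $\operatorname{Br}(S\smallsetminus C)[\ell]\cong H^1(C)$ ([AM]; see Lemma 1). So nontrivial étale $\mathbb Z/\ell$-covers of $C$ correspond to nonzero Brauer classes. For $\ell=3$, the Brauer–Severi surface bundle corresponding to a cover is a bundle of this class with two-dimensional fibres.

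**Theorem.** *Suppose that $k$ is uncountable. Let $L$ be a very ample line bundle on $S$ such that $|L|$ contains a nodal curve $D=D_1\cup D_2$ whose two components are smooth of positive genus. Then for very general $C\in|L|$ and every nonzero $\alpha\in\operatorname{Br}(S\smallsetminus C)[\ell]$, no Brauer–Severi bundle of class $\alpha$ is stably rational.*

For example, this applies to plane curves of degree at least 6.

### Previous results

Hassett, Kresch and Tschinkel [HKT] treated conic bundles. Kresch and Tschinkel treated $\ell=3$, first for pluri-anticanonical systems on del Pezzo surfaces of degree 2 [KT1], and then in general [KT2, Theorem 1]. The latter result is the case $\ell=3$ of the Theorem under two additional hypotheses: $H^1(S,L)=0$, and $|L|$ contains a curve with an $\mathsf E_6$-singularity. (The version of [KT2] on Kresch's web page drops the first hypothesis in characteristic zero. In positive characteristic it also assumes that $S$, $L$ and the $\mathsf E_6$-curve lift to characteristic zero.)

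I know of no proof other than that of [KT2], which has the following steps:

1. Represent a class ramified along $D$ by an Azumaya algebra of degree 3 on an iterated root stack.
2. Modify the algebra by a new kind of elementary transformation, so that it descends to a singular root stack.
3. Modify it again to remove obstructions, and deform it.
4. Convert the result into a flat projective family using the models of [KT1], and apply the specialization method to the mildly singular special fibre.

A monodromy statement, for which the extra hypotheses are used, then gives the result for all covers.

### What is new

None of these four steps is needed. We deform the Brauer class with one Gysin sequence (Lemma 1). Stable rationality would give a rational curve *in the base surface* on which the class vanishes. We specialize this curve and contradict the equality $\operatorname{Br}(\mathbb P^1_E)=\operatorname{Br}(E)$ (Lemma 2 and Proposition 3).

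We also prove the monodromy statement directly, in every characteristic other than $\ell$, with no $H^1$, $\mathsf E_6$ or lifting hypothesis (Proposition 4). Only textbook results are quoted. In particular, we use nothing from [HKT], [KT1] or [KT2], and no specialization theorem for rationality or for zero-cycles.

### Ideas taken from elsewhere

The obstruction class is that of Artin and Mumford [AM]. The specialization method is due to Voisin [V] and was developed by Colliot-Thélène and Pirutka [CTP]. Schreieder [Sch] saw that vanishing of the obstruction class on the boundary can replace an analysis of singularities. Pirutka [P] expressed this as a local condition on the base, like claim (1) below. Colliot-Thélène [CT] proposed specializing chains of rational curves, following Madore [Ma], and suggested applying Schreieder's method to conic bundles.

The criteria in those works use a proper degeneration and a resolution or alteration of its special fibre. Working on the base surface avoids both.

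Section 4 adapts classical Lefschetz theory. Lemma 5 is an elementary special case of known results on groups generated by transvections; compare [Mc] and [H].

## 2. Standard facts

We use the following results, for which see [CTS], [GS] and [Mi].

**(F1)** The Brauer group of a regular integral Noetherian scheme injects into that of its function field. The Brauer group of a henselian local ring equals that of its residue field. Every Brauer class over a discrete valuation ring is represented by an Azumaya algebra.

**(F2)** (Tsen) The function field of a curve over $k$ has trivial Brauer group.

**(F3)** (Faddeev) For a field $E\supset k$, a class in $\operatorname{Br}(E(u))[\ell]$ with zero residue at every closed point of $\mathbb P^1_E$ comes from $\operatorname{Br}(E)$. The group $\operatorname{Br}(E)$ injects into $\operatorname{Br}E((u))$, hence into $\operatorname{Br}E(u)$.

**(F4)** (Amitsur) If $Y$ is a Brauer–Severi variety over a field $K$, the kernel of $\operatorname{Br}K\to\operatorname{Br}K(Y)$ is generated by the class of $Y$.

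**(F5)** (Purity) If $Z$ is a regular divisor in a regular Noetherian $k$-scheme $Y$, there is an exact Gysin sequence
$$H^2(Y,\mu_\ell)\to H^2(Y\smallsetminus Z,\mu_\ell)\xrightarrow{\ \partial\ }H^1(Z)\to H^3(Y,\mu_\ell).$$
The residue $\partial$ commutes with pullback along a morphism $(Y',Z')\to(Y,Z)$ of such pairs with $Z'=Z\times_YY'$. We need this only for smooth pairs over a field and their pro-étale localizations. Also, since $\operatorname{Br}(S)[\ell]=0$, a class in $\operatorname{Br}(k(S))[\ell]$ is determined by its residues along the curves in $S$.

If two Brauer–Severi varieties have the same class, each splits over the function field of the other, so they are stably birational. Hence stable rationality of a Brauer–Severi bundle depends only on its class.

**Lemma 1.** *Let $T$ be the spectrum of a strictly henselian regular local $k$-algebra, and let $Z\subset S_T$ be a regular divisor. Then the residue is an isomorphism*
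$$\operatorname{Br}(S_T\smallsetminus Z)[\ell]\xrightarrow{\ \sim\ }H^1(Z).$$

*Proof.* By proper base change, $H^i(S_T,\mu_\ell)=H^i(S,\mu_\ell)$. As $S$ is rational, this group is zero for $i=3$ and is generated by classes of line bundles for $i=2$. Line bundles on $S_T\smallsetminus Z$ extend to $S_T$. So in (F5) the map $\partial$ is onto, with kernel $\operatorname{Pic}(S_T\smallsetminus Z)/\ell$. The Kummer sequence gives the result. ∎

## 3. Specialization

Since $D_i$ has positive genus, we can fix nonzero classes $\chi_i\in H^1(D_i)$ for $i=1,2$. Let $\alpha_i\in\operatorname{Br}(S\smallsetminus D_i)[\ell]$ have residue $\chi_i$. Comparing residues shows that $\alpha_1$ is not a multiple of $\alpha_1+\alpha_2$ in $\operatorname{Br}k(S)$.

For a field $E\supset k$, define a function $\beta\colon S(E)\to\operatorname{Br}(E)$ by
$$\beta(p)=\begin{cases}p^*\alpha_1&\text{if }p\notin D(E),\\ 0&\text{if }p\in D(E).\end{cases}$$

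**Lemma 2.** *Let $g\colon\mathbb P^1_E\to S$ be a $k$-morphism such that $g^*(\alpha_1+\alpha_2)=0$ on $g^{-1}(S\smallsetminus D)$. Then $\beta\circ g$ is constant on $\mathbb P^1(E)$.*

*Proof.* We first show:

$$\text{for each point } s\in D,\text{ one of }\alpha_1,\alpha_2\text{ vanishes on }(\operatorname{Spec}\mathcal O^h_{S,s})\smallsetminus D. \tag{1}$$

Here $\mathcal O^h_{S,s}$ is the henselization, and $s$ need not be closed. If $s\notin D_i$ for some $i$, then $\alpha_i$ is defined on $\mathcal O^h_{S,s}$, and $\operatorname{Br}(\mathcal O^h_{S,s})=\operatorname{Br}k(s)=0$ by (F1) and (F2). Otherwise $s$ is a node. Then $\mathcal O^h_{S,s}$ and $\mathcal O^h_{D_1,s}$ are strictly henselian, so (F5) gives $H^2((\operatorname{Spec}\mathcal O^h_{S,s})\smallsetminus D_1,\mu_\ell)=0$, and $\alpha_1$ vanishes. This proves (1).

If $g$ maps into $D$, then $\beta\circ g=0$. Otherwise put
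$$\gamma=g^*\alpha_1=-g^*\alpha_2\in\operatorname{Br}\big(g^{-1}(S\smallsetminus D)\big)\subset\operatorname{Br}E(u).$$
Let $z\in\mathbb P^1_E$ be a closed point with $s=g(z)\in D$. Then $g$ induces a homomorphism $\mathcal O^h_{S,s}\to\widehat{\mathcal O}_z$. By (1), $\gamma$ vanishes over the completion of $E(u)$ at $z$. Thus all residues of $\gamma$ are zero, and $\gamma\in\operatorname{Br}(E)$ by (F3).

Now let $z\in\mathbb P^1(E)$. If $g(z)\notin D$, then $\beta(g(z))=z^*\gamma=\gamma$. If $g(z)\in D$, then $\gamma$ vanishes over a Laurent series field over $E$, so $\gamma=0=\beta(g(z))$. ∎

**Proposition 3.** *Let $R=k[[t]]$ and $K=k((t))$. Let $U\subset S_R$ be an open subscheme with special fibre $S\smallsetminus D$. Suppose that $\alpha\in\operatorname{Br}(U)$ restricts to $\alpha_1+\alpha_2$ on the special fibre. Then Brauer–Severi bundles over $S_{\overline K}$ of class $\alpha_{\overline K}$ are not stably rational.*

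*Proof.* The local ring of $U$ at the generic point of its special fibre is a discrete valuation ring. By (F1), $\alpha$ is represented by a Brauer–Severi scheme $\mathcal X$, of some relative dimension, over an open neighbourhood of that point. Let $\pi\colon\mathcal X\to U$ be the projection. Then $\pi^*\alpha=0$, and $\mathcal X$ is smooth over $R$ with geometrically integral fibres.

Suppose that $\mathcal X_{\overline K}$ is stably rational. Replace $R$ by its normalization in a finite extension of $K$, which does not change the special fibre, and replace $\mathcal X$ by some $\mathcal X\times\mathbb A^m$. We may then assume that a dense open subset $W\subset\mathcal X_K$ is isomorphic to an open subset of $\mathbb A^N_K$.

*Step 1: two points with different values of $\beta$.* Let $A$ be the local ring of $\mathcal X$ at the generic point of its special fibre. It is a discrete valuation ring. Let $F$ be its fraction field and $E=k(\mathcal X_k)$ its residue field.

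Let $x\in\mathcal X(A)$ be the tautological point. By Hensel's lemma $\mathcal X(R)$ is Zariski dense in $\mathcal X_K$, so we can choose $y\in\mathcal X(R)\subset\mathcal X(A)$ with $y_K\in W$. Let $\bar x,\bar y\in(S\smallsetminus D)(E)$ be the reductions of $\pi(x)$ and $\pi(y)$.

The point $\bar y$ is defined over $k$, so $\beta(\bar y)=0$. On the other hand, $\beta(\bar x)$ is the image of $\alpha_1$ under $\operatorname{Br}k(S)\to\operatorname{Br}E$. By (F3) and (F4), the kernel of this map is generated by $\alpha_1+\alpha_2$. Hence $\beta(\bar x)\neq0$.

*Step 2: a line through them.* Both $x_F$ and $y_F$ lie in $W(F)\subset\mathbb A^N(F)$. Compose the line $u\mapsto(1-u)x_F+uy_F$ with $\pi$. This gives a morphism $f\colon\mathbb P^1_F\to S_R$ with $f(0)=\pi(x_F)$ and $f(1)=\pi(y_F)$.

By elimination of indeterminacy on a regular fibred surface [L, §9.2], $f$ extends to a morphism $f\colon Y\to S_R$, where $Y$ is obtained from $\mathbb P^1_A$ by successively blowing up closed points of the special fibre. Generically $f$ factors through $\pi$, so $f^*\alpha$ vanishes at the generic point of $Y$. Since $Y$ is regular, (F1) gives
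$$f^*\alpha=0\quad\text{in }\operatorname{Br}(f^{-1}U).\tag{2}$$
The points $0,1\in\mathbb P^1(F)$ extend to $A$-points of $Y$. Their reductions $p,q\in Y_E(E)$ satisfy $f(p)=\bar x$ and $f(q)=\bar y$.

*Step 3: the special fibre.* Any two $E$-points of $Y_E$ are joined by a chain of $E$-morphisms $h\colon\mathbb P^1_E\to Y_E$, linked at images of $E$-points. This is clear for $Y=\mathbb P^1_A$. It is preserved by each blow-up, because nonconstant maps from $\mathbb P^1_E$ lift, and the fibre over an $E$-point is either an $E$-point or $\mathbb P^1_E$.

By (2), Lemma 2 applies to $g=f\circ h$ for every $h$ in a chain from $p$ to $q$. Therefore $\beta(\bar x)=\beta(\bar y)$, which contradicts Step 1. ∎

## 4. Monodromy

Proposition 3 will handle one cover of the generic curve in $|L|$. This section shows that all nontrivial covers are conjugate.

Let $P=|L|$, let $\mathcal C\subset S\times P$ be the universal curve, and let $\Omega$ be an algebraic closure of $k(P)$. Fix a primitive $\ell$-th root of unity in $k$, and put
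$$V=H^1(\mathcal C_\Omega)=\operatorname{Pic}(\mathcal C_\Omega)[\ell].$$
This is a symplectic $\mathbb F_\ell$-vector space of dimension $2g$, where $g$ is the genus of $\mathcal C_\Omega$. Let $G\subset\operatorname{Sp}(V)$ be the image of $\operatorname{Aut}(\Omega/k(P))$. For $a\in V$, write $\tau_a(v)=v+\langle v,a\rangle a$.

**Proposition 4.** *The group $G$ acts transitively on $V\smallsetminus\{0\}$.*

We begin with the linear algebra. This is the only place where we use that $\ell$ is odd.

**Lemma 5.** *Let $\Sigma$ be a spanning subset of a nonzero symplectic $\mathbb F_\ell$-space $V$. If $\Sigma$ is a single orbit of the group generated by the $\tau_a$ with $a\in\Sigma$, then $\Sigma=V\smallsetminus\{0\}$.*

*Proof.* Clearly $0\notin\Sigma$. Applying powers of $\tau_b$ to $a$ shows that
$$a,b\in\Sigma,\ \langle a,b\rangle\ne0\quad\Longrightarrow\quad a+jb\in\Sigma\ \text{ for all }j\in\mathbb F_\ell.\tag{3}$$

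For $a,b\in\Sigma$, let $N(a,b)$ be the set of elements of $\Sigma$ orthogonal to neither $a$ nor $b$. We claim that if $N(a,b)$ is nonempty, its span $V'$ equals $V$.

Take $c\in N(a,b)$ and $d\in\Sigma$. If $\langle c,d\rangle=0$, then $\tau_d(c)=c$. Otherwise the $\ell+1\ge4$ pairwise independent vectors $d$ and $c+jd$ lie in $\Sigma$. Each of $a,b$ is orthogonal to at most one of them, so at least two of them lie in $N(a,b)$. These two span a plane containing $\tau_d(c)$. Thus $V'$ is stable under every $\tau_d$. It meets the orbit $\Sigma$, so it contains $\Sigma$. This proves the claim.

Now let $a,b\in\Sigma$ with $a+b\neq0$. We show that $a+b\in\Sigma$. By (3) we may assume $\langle a,b\rangle=0$. Since $\Sigma$ spans $V$, the set $N(a,a)$ is nonempty. It therefore spans $V$, so it contains a vector not orthogonal to $b$. Then $N(a,b)$ is nonempty, so it spans $V$ and contains some $c$ with $\langle a+b,c\rangle\ne0$. Three applications of (3) show in turn that
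$$a+c,\qquad (a+c)+b,\qquad (a+b+c)-c$$
lie in $\Sigma$. Hence $\Sigma\cup\{0\}$ is closed under addition, and so equals $V$. ∎

*Proof of Proposition 4.* We may assume $V\ne0$. Let $\Delta\subset P$ be the locus of singular curves. It contains $[D]$, because ample divisors on $S$ are connected. The groups $H^1$ of the fibres of $\mathcal C\to P$ form a local system on $P\smallsetminus\Delta$.

*Step 1: $\Delta$ is an irreducible hypersurface, and its general member has exactly one singular point, a node.* The locus $\Delta$ is the image of
$$\Gamma=\{(x,[s])\in S\times P: s(x)=0,\ ds(x)=0\}.$$
As $L$ is very ample, $\Gamma$ is a projective bundle over $S$, and $\dim\Gamma=\dim P-1$.

If $x$ is a node of the curve $s=0$, the Hessian of $s$ at $x$ is invertible, also in characteristic 2. Differentiating the equations of $\Gamma$ shows that its tangent space at $(x,[s])$ maps isomorphically onto that of the hyperplane $H_x=\{[s']:s'(x)=0\}$. Applying this to $D$, we see that $\Delta$ is an irreducible hypersurface.

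Being nodal is an open condition, so a general point of $\Delta$ is a smooth point of $\Delta$ that represents a nodal curve. For each node $x$ of that curve, $H_x$ is the tangent hyperplane to $\Delta$. Since $L$ separates points, there is only one node.

*Step 2: $G$ is generated by the $\tau_a$ with $a$ in a single $G$-orbit $\Sigma$.* Let $I\subset G$ be an inertia group at the generic point of $\Delta$, and let $C_0$ be the geometric fibre over that point. For a proper flat family with connected reduced geometric fibres, specialization of fundamental groups is surjective [SGA1, X.2.4]. So $H^1(C_0)$ injects into $V^I$.

By Step 1, $H^1(C_0)$ has dimension $2g-1$ if $C_0$ is irreducible, and $2g$ otherwise. Hence $I$ fixes a hyperplane pointwise. The symplectic maps fixing a hyperplane $\delta^\perp$ pointwise form the group of order $\ell$ generated by $\tau_\delta$. So $I$ is generated by some $\tau_\delta$, where we take $\delta=0$ if $I$ is trivial.

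By purity of the branch locus and simple connectedness of projective space [SGA1, X.3.1 and XI.1.1], $P$ has no nontrivial connected normal cover that is unramified in codimension one. Therefore the conjugates of $I$ generate $G$. Take $\Sigma=G\delta$.

*Step 3: $\Sigma$ spans $V$.* By Step 2, $\Sigma^\perp=V^G$, so we must show that every $v\in V^G$ is zero. Such a $v$ is a global section of the local system on $P\smallsetminus\Delta$.

Let $\Lambda\subset P$ be a general pencil. Its singular members are as in Step 1, and its base locus is reduced and nonempty. Blowing up the base locus gives a smooth rational surface $\widetilde S$ and a fibration $\widetilde S\to\Lambda$ with a section. The generic fibre thus has a rational point, so $v$ is represented on it by a divisor. The closure $M$ of this divisor satisfies $\ell M\sim Z$, where $Z$ is supported in fibres.

All fibres are reduced. A reducible one has the form $\Phi_1+\Phi_2$, with $\Phi_1\cdot\Phi_2=1$ and $\Phi_1^2=-1$. Since $\ell$ divides $Z\cdot\Phi_1$, the coefficients of $\Phi_1$ and $\Phi_2$ in $Z$ are congruent modulo $\ell$. Hence
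$$\ell M\sim\ell Z'+m\Phi,$$
where $Z'$ is supported in fibres and $\Phi$ is a fibre. Intersecting with the section shows that $\ell$ divides $m$. As $\operatorname{Pic}\widetilde S$ is torsion free, $M\sim Z'+(m/\ell)\Phi$. So $M$ is trivial on the generic fibre. Thus the section $v$ vanishes at a point of the connected scheme $P\smallsetminus\Delta$, and $v=0$.

Lemma 5 now completes the proof. ∎

## 5. Proof of the Theorem

**The generic curve.** Let $k$ be any algebraically closed field in which $\ell$ is invertible. We first prove:

> $(*)$ For every nonzero class in $\operatorname{Br}(S_\Omega\smallsetminus\mathcal C_\Omega)[\ell]$, the Brauer–Severi bundles of that class are not stably rational over $\Omega$.

Glue the $\mathbb Z/\ell$-torsors $\chi_1$ and $\chi_2$ over the nodes of $D$. This gives $\chi\in H^1(D)$ restricting to $\chi_i$ on $D_i$. Let $B=\operatorname{Spec}\mathcal O^h_{P,[D]}$. By proper base change, $H^1(\mathcal C_B)=H^1(D)$, so we may regard $\chi$ as a class on $\mathcal C_B$.

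The universal curve $\mathcal C$ is a projective bundle over $S$, so $\mathcal C_B$ is regular. By Lemma 1 there is a class
$$\alpha\in\operatorname{Br}(S_B\smallsetminus\mathcal C_B)[\ell]$$
with residue $\chi$. Apply the compatibility in (F5) to the special fibre with the nodes of $D$ removed. It shows that $\alpha|_{S\smallsetminus D}$ has residue $\chi_i$ along $D_i$. Hence $\alpha|_{S\smallsetminus D}=\alpha_1+\alpha_2$.

The field $K=k((t))$ has infinite transcendence degree over $k$. Send affine coordinates on $P$ centred at $[D]$ to algebraically independent elements of $tk[[t]]$. This defines a local morphism $\operatorname{Spec}k[[t]]\to B$ and an embedding $k(P)\subset K$. Identify $\Omega$ with the algebraic closure of $k(P)$ in $\overline K$. Then $\operatorname{Spec}\overline K\to B$ factors through $\operatorname{Spec}\Omega$.

By Proposition 3, bundles of class $\alpha_\Omega$ are not stably rational over $\overline K$, hence not over $\Omega$. In particular $\alpha_\Omega\ne0$, since bundles of class zero are rational. By Lemma 1 and Proposition 4, every nonzero class is conjugate to $\alpha_\Omega$ under $\operatorname{Aut}(\Omega/k(P))$. Conjugating a variety by an automorphism of $\Omega$ preserves stable rationality. This proves $(*)$.

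**Very general curves.** Now let $k$ be uncountable. The data $S,L,D_1,D_2$, together with a birational map from $S$ to $\mathbb P^2$, are defined over a countable algebraically closed subfield $k_0$. Let $P_0$ be the linear system over $k_0$, and let $\Omega_0$ be an algebraic closure of $k_0(P_0)$.

Let $[C]\in P(k)$ lie outside the countably many hypersurfaces defined over $k_0$. Then $[C]$ defines an embedding $k_0(P_0)\to k$, which we extend to $\Omega_0\to k$. The pair $(S,C)$ is the base change along this embedding of the generic pair over $\Omega_0$.

Both $H^1$ and stable rationality are invariant under extension of algebraically closed fields. By Lemma 1, every nonzero class in $\operatorname{Br}(S\smallsetminus C)[\ell]$ therefore comes from a nonzero class over $\Omega_0$. By $(*)$ applied over $k_0$, its Brauer–Severi bundles are not stably rational. ∎
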